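\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\fal}{\mathrm{A}}
\newcommand{\vn}{\mathrm{VN}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\hcb}{\mathrm{H}_{cb}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fX}{\mathcal{X}}
\newcommand{\Cee}{\mathbb{C}}
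\newcommand{\Ree}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\pt}{\mathbin{\hat{\otimes}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Operator cohomology of Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group. Operator weak amenability of the Fourier algebra says that the first of the completely bounded Hochschild cohomology groups $\hcb^n(\fal(G),\vn(G))$ is always zero. We show that the positive degrees in which these groups vanish for every $G$ are exactly $1$ and $2$. In degree $2$ we obtain vanishing with coefficients in any symmetric operator module. For a non-compact connected semisimple Lie group with finite centre we settle every degree: the cohomology is zero for $n=1,2,3$, and is non-zero for all $n\geq 4$. In degree $3$ it is non-zero for the semidirect product of $\Ree^5$ with a lattice in $\SO_0(4,1)$. For $\Ree^2\rtimes\SL(2,\Ree)$ it vanishes in all positive degrees, although the Fourier algebra is not operator biflat.
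\end{abstract}

\maketitle

\subsection{Introduction and plan}
Eymard's Fourier algebra $\fal(G)$ of a locally compact group $G$ (\cite{eymard}) is the predual of the von Neumann algebra $\vn(G)$ generated by the left regular representation $\lambda$. It is thereby an operator space, and $\fal(G)\pt\fal(G)=\fal(G\times G)$. Thus the completely bounded Hochschild cochains of $\fal(G)$ with values in its dual form a complex
\[
\vn(G)\overset{\delta}{\longrightarrow}\vn(G^2)\overset{\delta}{\longrightarrow}\vn(G^3)\overset{\delta}{\longrightarrow}\cdots
\]
whose differential is the normal map given by
\begin{multline}\label{eq:delta}
\delta\lambda(s_1,\dots,s_n,t)=\lambda(t,s_1,\dots,s_n,t)
+\sum_{i=1}^n(-1)^i\lambda(s_1,\dots,s_i,s_i,\dots,s_n,t)\\
+(-1)^{n+1}\lambda(s_1,\dots,s_n,t,t).
\end{multline}
The cohomology at $\vn(G^{n+1})$ is the {\it operator simplicial cohomology} of $\fal(G)$, which we abbreviate by
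\[
\hh^n(G)=\hcb^n(\fal(G),\vn(G)).
\]
We are concerned with the problem of whether $\hh^n(G)=0$ for every $G$ and every $n\geq1$.

For amenable $G$ this follows from Ruan's theorem (\cite{ruan}); see \cite{forrestw} for other early work on the completely bounded cohomology of $\fal(G)$. Spronk (\cite{spronk}) and Samei (\cite{samei}) proved that $\hh^1(G)=0$ for every $G$. All of the higher groups vanish if $\fal(G)$ is operator biflat. This holds when $G$ embeds continuously into a QSIN group, in particular when $G$ is discrete (\cite{ruanx,aristovrs}). It was conjectured to hold always, with the vanishing of $\hh^1$ offered as evidence (\cite{aristovrs,spronkS}). Crann and Tanko (\cite[\S 3]{crannt}) disproved that conjecture for all non-amenable almost connected groups. Their argument rules out a splitting, but produces no cocycle, and so leaves the cohomological problem undecided. The derivations and alternating cocycles which are known on $\fal(G)$ as a Banach algebra (\cite{johnson,choi}) do not decide it either, as they are not completely bounded. To our knowledge, no example of $\hh^n(G)\neq0$ with $n\geq1$ was known, nor any vanishing theorem for $n\geq2$ outside of the biflat case.

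We solve the problem in each degree. For every $G$ we have $\hh^2(G)=0$. In fact $\hcb^2(\fal(G),\fX)=0$ for each symmetric operator module $\fX$, including $\fX=\fal(G)$ (Theorem \ref{theo:two}). If $\vn(G)$ is injective, then $\hh^3(G)=0$ as well (Theorem \ref{theo:three}). The pattern then stops. For a non-compact connected semisimple Lie group with finite centre, such as $\SL(2,\Ree)$, and for $n\geq 1$, we have
\[
\hh^n(G)=0\quad\text{if and only if}\quad n\leq3
\]
(Corollary \ref{cor:semisimple}). Without injectivity, degree $3$ can fail too (Theorem \ref{theo:lattice}). These non-vanishing results are not consequences of the failure of biflatness: the group $\Ree^2\rtimes\SL(2,\Ree)$ is covered by the theorem of Crann and Tanko, yet has $\hh^n=0$ for all $n\geq1$ (Theorem \ref{theo:affine}).

For compact groups, it is a familiar step to exchange questions about the diagonal of $G\times G$ for questions about the point $e$; see \cite{johnson,forrestss} and \cite[\S 2]{leess}. In Section \ref{sec:low} we see that this exchange is available for every $G$, and in every degree, once the coefficients are enlarged from $\vn(G)$ to $\fB(\mathrm{L}^2(G))$. The enlarged complex is exact in positive degrees, and the original one consists of its fixed points under the right regular representation. Hence we are led to operators which almost commute with that representation, but are far from its commutant. We construct these for semisimple groups in Section \ref{sec:flexible}. In Section \ref{sec:high} we convert such an operator into a cochain in two variables. We need a product of two or more widely separated translates of this cochain, which is why the construction begins in degree $4$. Section \ref{sec:semidirect} treats the two semidirect products, and the last section contains a table of results and some questions.

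\subsection{Group von Neumann algebras}
We write $\fal=\fal(G)$, $\fN=\vn(G)$, $\fN^m=\vn(G^m)=\fN\vt\cdots\vt\fN$ and $\fB=\fB(\mathrm{L}^2(G))$. The compactly supported elements are dense in $\fal$, and $\fal\subset\fC_0(G)$. The coproduct $\Delta:\fN\to\fN^2$, $\Delta\lambda(s)=\lambda(s)\otimes\lambda(s)$, is the adjoint of multiplication, and $\Delta_i$ denotes $\Delta$ applied to the $i$th leg of a tensor product.

Let $\rho$ be the right regular representation. On any von Neumann algebra $\fM\vt\fB$ we put $\alpha_g=\id\otimes\Ad\rho(g)$. The fixed point algebra is $\fM\vt\fN$. The unitary $W\xi(r,s)=\xi(s^{-1}r,s)$ belongs to $\fN\vt\mathrm{L}^\infty(G)$ and, in leg notation, satisfies
\begin{equation}\label{eq:W}
\Delta_1W=W_{13}W_{23}=W_{23}W_{13}\quad\text{and}\quad\alpha_g(W)=W(\lambda(g)\otimes1).
\end{equation}
Hence the normal injective $*$-homomorphism
\[
\Gamma:\fB\to\fN\vt\fB,\quad\Gamma(T)=W(1\otimes T)W^*
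\]
commutes with each $\alpha_g$ and satisfies $\Delta_1\Gamma=(\id\otimes\Gamma)\Gamma$. Its restriction to $\fN$ is $\Delta$.

By \cite{renaud} there is always a state $m$ on $\fN$ for which
\begin{equation}\label{eq:mean}
m\bigl((\id\otimes u)\Delta x\bigr)=u(e)m(x)\text{ for }u\text{ in }\fal\text{ and }x\text{ in }\fN.
\end{equation}

\subsection{Operator spaces and cochains}
We use \cite{effrosr} for operator space theory. For von Neumann algebras we have $\fM_1\vt\fM=\fC\fB(\fM_*,\fM_1)$. Thus any completely bounded $\Phi:\fM_1\to\fM_2$, normal or not, gives by composition a map $\Phi\otimes\id:\fM_1\vt\fM\to\fM_2\vt\fM$. This map has the same completely bounded norm as $\Phi$, and commutes with normal completely bounded maps applied to the second leg. If $\fN$ is injective, there are a conditional expectation $E:\fB\to\fN$ and a complete contraction $F:\fN^2\to\fN$ with $F\Delta=\id$. Connected Lie groups have injective $\fN$ (\cite{connes}).

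A {\it symmetric operator module} is a complete operator space $\fX$ with a completely bounded action $\fal\pt\fX\to\fX$, used on both sides. We let $\fC^n(\fX)=\fC\fB(\fal(G^n),\fX)$, with $\fC^0(\fX)=\fX$. The differential on $\fC^n(\fX)$ is $\delta=\sum_{i=0}^{n+1}(-1)^id_i$, where
\[
d_ic(u_1,\dots,u_{n+1})=\begin{cases}
u_1\cdot c(u_2,\dots,u_{n+1})&\text{if }i=0\\
c(u_1,\dots,u_iu_{i+1},\dots,u_{n+1})&\text{if }1\leq i\leq n\\
u_{n+1}\cdot c(u_1,\dots,u_n)&\text{if }i=n+1.\end{cases}
\]
Notice that $\delta=0$ on $\fC^0(\fX)$. The cohomology is denoted $\hcb^n(\fal,\fX)$. For $\fX=\fN$ we have $\fC^n(\fN)=\fN^{n+1}$, and we recover (\ref{eq:delta}).

By the open mapping theorem, $\delta:\fC^{n-1}(\fX)\to\fC^n(\fX)$ has closed range exactly when there is a constant $\kappa$ for which
\begin{equation}\label{eq:closed}
\dist(c,\ker\delta)\leq\kappa\norm{\delta c}\text{ for }c\text{ in }\fC^{n-1}(\fX).
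\end{equation}
If this fails, we say that $\hcb^n(\fal,\fX)$ is {\it non-Hausdorff}. It is then non-zero, since the space of cocycles is closed.

\section{Vanishing in low degrees}\label{sec:low}

Let $G$ be any locally compact group.

\subsection{Coefficients in $\fB(\mathrm{L}^2(G))$}
The action $u\cdot T=(u\otimes\id)\Gamma(T)$ makes $\fB$ a symmetric operator module which contains $\fN$. We have $\fC^n(\fB)=\fN^n\vt\fB$. The differential is normal and commutes with each $\alpha_g$, and the fixed points form the complex $\fC^n(\fN)$.

The ingredients of the next proof are those which show that $\fB$ is an injective one-sided $\fal$-module; see \cite{crannn} and \cite[\S 3]{crannt}.

\begin{proposition}\label{prop:homotopy}
There are complete contractions $h:\fC^{n+1}(\fB)\to\fC^n(\fB)$ for which $h\delta+\delta h=\id$ on $\fC^n(\fB)$ for each $n\geq1$. In particular, $h\delta=\id$ on $\fC^1(\fB)$.
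\end{proposition}

\begin{proof}
Let $*$ label the last leg. For $c$ in $\fN^n\vt\fB$ we have $d_ic=\Delta_ic$ for $1\leq i\leq n$, while
\[
d_0c=W_{1,*}(1\otimes c)W_{1,*}^*\quad\text{and}\quad d_{n+1}c=W_{n+1,*}\,c_{1,\dots,n,*}\,W_{n+1,*}^*.
\]
In each degree we make the change of variable $c=W_{[n]}c'W_{[n]}^*$, where $W_{[n]}=W_{1,*}\cdots W_{n,*}$. By (\ref{eq:W}), the maps $d_i$ become
\[
d_0c'=1\otimes c',\quad d_ic'=\Delta_ic'\ (1\leq i\leq n),\quad d_{n+1}c'=c'_{1,\dots,n,*}.
\]
These are the maps belonging to the module on which $\fal$ acts by evaluation at $e$. In the new variables let $h=m\otimes\id$, with $m$ acting on the first leg. For $n\geq1$ we have $hd_0=\id$, and $hd_1=d_0h$ by (\ref{eq:mean}). For $i\geq2$ we have $hd_i=d_{i-1}h$, since $d_i$ is normal and leaves the first leg alone. Taking the alternating sum gives $h\delta=\id-\delta h$.
\end{proof}

Part (ii), below, is the theorem of Daws that $\fal$ is self-induced (\cite[Thm.\ 6.5]{daws}). The same change of variable gives a short proof.

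\begin{corollary}\label{cor:two}
{\bf (i)} We have $\hh^2(G)=0$.

{\bf (ii)} If $x$ in $\fN^2$ satisfies $\Delta_1x=\Delta_2x$, then $x\in\Delta(\fN)$.
\end{corollary}

\begin{proof}
(i) A cocycle $c$ in $\fC^2(\fN)$ equals $\delta y$ for exactly one $y$ in $\fC^1(\fB)$. Since $\delta\alpha_g(y)=\alpha_g(c)=c$, the element $y$ is fixed by each $\alpha_g$, so $y\in\fC^1(\fN)$.

(ii) Write $x=Wx'W^*$ with $x'$ in $\fN\vt\fB$. The hypothesis is $d_1x=d_2x$, that is $\Delta_1x'=x'_{13}$. The left side is symmetric in the first two legs, so $x'_{13}=x'_{23}$. Slicing the first leg with a normal state gives $x'=1\otimes T$ for some $T$ in $\fB$. Thus $x=\Gamma(T)$. Since $x$ is fixed by each $\alpha_g$, so is $T$, and $T\in\fN$.
\end{proof}

\subsection{Degree two}
We now pass to arbitrary coefficients. No duality or essentiality is assumed of the module. The statement in degree $1$ is the result of \cite{spronk,samei}.

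\begin{theorem}\label{theo:two}
For every locally compact group $G$ and every symmetric operator module $\fX$ we have $\hcb^1(\fal,\fX)=\hcb^2(\fal,\fX)=0$.
\end{theorem}

\begin{proof}
Let $\fal_+=\fal\oplus^1\Cee$ be the unitization and $P_n=\fal(G^n)\pt\fal_+$, with $\fal$ acting on the last factor. The formula $\tilde c(w\otimes a)=a\cdot c(w)$ identifies $\fC^n(\fX)$ with the completely bounded module maps $P_n\to\fX$. Then $\delta$ is composition with the completely bounded module map $\partial:P_{n+1}\to P_n$ given by
\begin{align*}
\partial(u_1\otimes\dots\otimes u_{n+1}\otimes a)
={}&u_2\otimes\dots\otimes u_{n+1}\otimes u_1a\\
&+\sum_{i=1}^n(-1)^iu_1\otimes\dots\otimes u_iu_{i+1}\otimes\dots\otimes u_{n+1}\otimes a\\
&+(-1)^{n+1}u_1\otimes\dots\otimes u_n\otimes u_{n+1}a.
\end{align*}
We have $P_n^*=\fN^{n+1}\oplus^\infty\fN^n$. For $(y,t)$ in $P_1^*$ and $(0,x)$ in $P_2^*$ we find
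\[
\partial^*(y,t)=(\delta y,\;y_{21}+y-\Delta t)\quad\text{and}\quad\partial^*(0,x)=(0,\;\Delta_2x-\Delta_1x).
\]
By Proposition \ref{prop:homotopy} we have $\norm{y}\leq\norm{\delta y}$, and $\Delta$ is a complete isometry. Hence $\norm{(y,t)}\leq3\norm{\partial^*(y,t)}$, at every matrix level.

Suppose that $(c,x)$ in $P_2^*$ is killed by $\partial^*$. Then $\delta c=0$, so by Corollary \ref{cor:two} (i) we may subtract some $\partial^*(y,0)$ and suppose that $c=0$. Then $x=\Delta t$ by Corollary \ref{cor:two} (ii), and $(0,x)=\partial^*(0,-t)$.

Let $K$ be the closure of $\partial P_3$. We have shown that $\partial^*$ is a complete isomorphism of $P_1^*$ onto $K^\perp=(P_2/K)^*$. Therefore the induced module map $\bar\partial:P_2/K\to P_1$ is a complete isomorphism. Its surjectivity shows that $\delta$ is injective on $\fC^1(\fX)$. If $c$ in $\fC^2(\fX)$ is a cocycle, then $\tilde c$ vanishes on $K$, and $\tilde c\circ\bar\partial^{-1}$ defines a cochain whose coboundary is $c$.
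\end{proof}

\subsection{Degree three}
A primitive of a $3$-cocycle is no longer unique. Injectivity lets us correct it to an invariant one.

\begin{theorem}\label{theo:three}
If $\vn(G)$ is injective, in particular if $G$ is a connected Lie group, then $\hh^3(G)=0$.
\end{theorem}

\begin{proof}
Let $c$ in $\fC^3(\fN)$ be a cocycle and $w=hc$, so $\delta w=c$. Each $\alpha_gw-w$ is a cocycle in $\fC^2(\fB)$. Hence there is a unique $y_g$ in $\fN\vt\fB$ with
\[
\delta y_g=\alpha_gw-w,
\]
and $\norm{y_g}\leq2\norm{c}$. Uniqueness gives $y_{gr}=y_g+\alpha_gy_r$. It also shows that $g\mapsto y_g$ is weak* continuous, since $\delta$ is normal and bounded sets are relatively weak* compact. Thus the field $r\mapsto-y_r$ defines an element $Y$ of $\fN\vt\mathrm{L}^\infty(G)\vt\fB$, where $r$ is the variable of the middle leg.

Let $Y'=W_{23}YW_{23}^*$, in $\fN\vt\fB\vt\fB$. By (\ref{eq:W}), $W_{23}^*\alpha_g(Y')W_{23}$ is the field
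\[
r\mapsto-\alpha_gy_{g^{-1}r}=y_g-y_r.
\]
Hence $\alpha_gY'-Y'=W_{23}(y_g)_{13}W_{23}^*=d_2y_g$, which lies in $\fN^2\vt\fB$. Applying $E$ to the middle leg of $Y'$, we obtain $v$ in $\fN^2\vt\fB$ with $\alpha_gv-v=d_2y_g$. Let $v'$ be $v$ with its first two legs exchanged, so $\alpha_gv'-v'=d_0y_g$. Then
\[
(\alpha_g-\id)(v+v'-w)=d_2y_g+d_0y_g-\delta y_g=\Delta_1y_g.
\]
Thus $y=(F\otimes\id)(v+v'-w)$ satisfies $\alpha_gy-y=y_g$ for all $g$. It follows that $w-\delta y$ is fixed by each $\alpha_g$. It therefore belongs to $\fC^2(\fN)$, and its coboundary is $c$.
\end{proof}

\section{Almost commuting with the regular representation}\label{sec:flexible}

We shall call $G$ {\it flexible} if for each $\eps>0$ there is $T$ in $\fB$ for which
\begin{equation}\label{eq:flexible}
\dist(T,\fN)\geq1\quad\text{and}\quad\sup_{g\in G}\norm{\alpha_gT-T}\leq\eps.
\end{equation}
Averaging shows that an amenable group is not flexible. Our aim is to see that non-compact semisimple groups are. We shall do so by finding disjoint subrepresentations of $\rho$ which are uniformly close, in the sense studied in \cite{burgerot}.

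The normalization of the principal series which makes this possible originates with Kunze and Stein (\cite{kunzes}) for $\SL(2,\Ree)$, and with Cowling (\cite{cowling}) for all groups of rank one. We need only an estimate on the unitary axis, and we prove it directly.

\subsection{The boundary of a rank one space}
Let $X$ be a rank one symmetric space of non-compact type, scaled to have curvature at most $-1$. Let $H$ be its isometry group, $K$ the stabilizer of a point, $S$ the boundary at infinity, and $\mu$ the $K$-invariant probability measure on $S$. For $g$ in $H$ we let $j_g$ be the Jacobian, the positive continuous function for which $\int f(g\xi)j_g(\xi)\,d\mu(\xi)=\int f\,d\mu$. We recall the following properties of Bourdon's metric $d$ on $S$ (\cite[\S\S 2.5--2.7]{bourdon}), where $Q>0$ is its Hausdorff dimension.

{\bf (a)} We have $d\leq1$, and for each $\xi$ there is $\zeta$ with $d(\xi,\zeta)=1$.

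{\bf (b)} We have $d(g\xi,g\eta)^{2Q}=j_g(\xi)j_g(\eta)d(\xi,\eta)^{2Q}$.

{\bf (c)} Each ball of radius $a$ has measure at most $Ca^Q$.

\noindent Here and below, $C$ denotes a constant which depends only on $X$. Summing over dyadic annuli, we see from (c) that for $\beta>0$
\begin{equation}\label{eq:annuli}
\int_{d(\xi,\cdot)\leq a}d(\xi,\cdot)^{\beta-Q}\,d\mu\leq C_\beta a^\beta
\quad\text{and}\quad
\int_{d(\xi,\cdot)>a}d(\xi,\cdot)^{-\beta-Q}\,d\mu\leq C_\beta a^{-\beta}.
\end{equation}
We let $R_g(\xi,\eta)=(j_g(\eta)/j_g(\xi))^{1/2}$.

\begin{lemma}\label{lem:schur}
Each $j_g$ is Lipschitz. The kernel $\min\{1,|\log R_g|\}\,d^{-Q}$ defines an operator on $\mathrm{L}^2(S)$ of norm at most $C$, independently of $g$.
\end{lemma}

\begin{proof}
Let $\varphi=j_g^{-1/2Q}$, so $d(g\xi,g\eta)=d(\xi,\eta)/(\varphi(\xi)\varphi(\eta))$. Let $M=\max\varphi$ and $\psi=\varphi/M$. The triangle inequality for $g\xi,g\eta,g\zeta$ reads
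\[
\varphi(\eta)d(\xi,\zeta)\leq\varphi(\zeta)d(\xi,\eta)+\varphi(\xi)d(\eta,\zeta).
\]
Choosing $\zeta$ with $d(\xi,\zeta)=1$, we see that $\psi$ is $1$-Lipschitz. This gives the first assertion.

Let $\varphi(\xi_0)=M$, and choose $\zeta_0$ with $d(g\xi_0,g\zeta_0)=1$, so that $M\varphi(\zeta_0)\leq1$. Since $d(g\eta,g\zeta_0)\leq1$, we obtain
\[
\psi(\eta)\geq\varphi(\eta)\varphi(\zeta_0)\geq d(\eta,\zeta_0)\text{ for all }\eta.
\]
Our kernel is symmetric. By Schur's test with the function $j_g^{1/4}$, it suffices to bound
\[
\int_S\min\{1,|\log R_g(\xi,\eta)|\}\,R_g(\xi,\eta)^{1/2}d(\xi,\eta)^{-Q}\,d\mu(\eta)
\]
uniformly in $g$ and $\xi$. Put $a=\psi(\xi)$, so $R_g(\xi,\eta)=(a/\psi(\eta))^Q$ and $d(\xi,\zeta_0)\leq a$. We split $S$ into three parts.

Where $d(\xi,\eta)\leq a/2$, we have $\psi(\eta)\geq a/2$ and $|\log R_g|\leq2Qd(\xi,\eta)/a$, so the integrand is at most $Ca^{-1}d(\xi,\eta)^{1-Q}$. Where $d(\xi,\eta)>a/2$ and $d(\eta,\zeta_0)\leq2a$, it is at most $Ca^{-Q/2}d(\eta,\zeta_0)^{-Q/2}$. Where $d(\eta,\zeta_0)>2a$, we have $d(\xi,\eta)\geq d(\eta,\zeta_0)/2$, and it is at most $Ca^{Q/2}d(\eta,\zeta_0)^{-3Q/2}$. Each part contributes at most $C$, by (\ref{eq:annuli}).
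\end{proof}

For real $s$ we define unitaries on $\mathrm{L}^2(S)$ by
\[
V_s(g)f=j_g^{\frac12+is}\,f\circ g.
\]
The representations $g\mapsto V_s(g^{-1})$ form the spherical principal series. The quadratic form
\[
\fE(f)=\frac12\iint\frac{|f(\xi)-f(\eta)|^2}{d(\xi,\eta)^Q}\,d\mu(\xi)\,d\mu(\eta)
\]
is finite on Lipschitz functions, and is closed on its maximal domain by Fatou's lemma. We let $L_0$ be the associated self-adjoint operator. This is a logarithmic Laplacian, as in \cite{gerontogiannism}; see \cite{bouchers} for boundary representations on its form domain. For the round sphere, its conformal covariance underlies the inequality of \cite{beckner}.

\begin{lemma}\label{lem:covariance}
There is a real multiple $L$ of $L_0$ such that each $V_s(g)$ preserves the domain of $L$ and
\[
V_s(g)LV_s(g)^*=L-\log j_g+B_{g,s},\quad\text{where }\norm{B_{g,s}}\leq C(1+|s|).
\]
\end{lemma}

\begin{proof}
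Let $u=V_s(g)f$ and $R=R_g(\xi,\eta)$. Changing variables and using (b), we get
\[
\fE(f)=\frac12\iint\frac{R|u(\xi)|^2+R^{-1}|u(\eta)|^2-2\operatorname{Re}\bigl(R^{2is}u(\xi)\overline{u(\eta)}\bigr)}{d(\xi,\eta)^Q}\,d\mu(\xi)\,d\mu(\eta).
\]
For fixed $g$ and $s$, the functions $R^{\pm1}-1$ and $R^{2is}-1$ are $O(d)$. Hence, by (\ref{eq:annuli}), this integrand differs from that of $\fE(u)$ by an integrable function, for any $u$ in $\mathrm{L}^2(S)$. Thus $\fE(f)$ is finite exactly when $\fE(u)$ is, and
\[
\fE(f)=\fE(u)+\int q_g|u|^2\,d\mu-\operatorname{Re}\iint\frac{(R^{2is}-1)u(\xi)\overline{u(\eta)}}{d(\xi,\eta)^Q}\,d\mu(\xi)\,d\mu(\eta)
\]
where
\[
q_g(\xi)=\int_S\frac{R_g(\xi,\eta)-1}{d(\xi,\eta)^Q}\,d\mu(\eta).
\]
Since $|R^{2is}-1|\leq2(1+|s|)\min\{1,|\log R|\}$, Lemma \ref{lem:schur} yields
\begin{equation}\label{eq:covariance}
V_s(g)L_0V_s(g)^*=L_0+q_g+B'_{g,s},\quad\norm{B'_{g,s}}\leq C(1+|s|),\quad B'_{g,0}=0.
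\end{equation}

It remains to identify $q_g$. Its integrand is $O(d^{1-Q})$ locally uniformly in $g$, by the proof of Lemma \ref{lem:schur}, so $q_g(\xi)$ is jointly continuous. As $V_0(gg')=V_0(g')V_0(g)$, we see from (\ref{eq:covariance}) that
\[
q_{gg'}=q_{g'}+q_g\circ g'.
\]
The functions $\log j_g$ satisfy the same identity, and both families vanish for $g$ in $K$. Fix $\xi_0$ in $S$. Then $g\mapsto q_g(\xi_0)$ and $g\mapsto\log j_g(\xi_0)$ are continuous homomorphisms from the stabilizer of $\xi_0$ to $\Ree$, and the second is non-zero. This stabilizer has the form $MAN$, with $M$ compact, $A\cong\Ree$, and $N$ contained in the commutator subgroup. So there is a real $\kappa$ with $q_g(\xi_0)=-\kappa\log j_g(\xi_0)$ on the stabilizer.

Given any $g$ and $\xi$, choose $k,k'$ in $K$ with $k\xi_0=\xi$ and $k'g\xi=\xi_0$. Applying the last equality to $k'gk$ gives $q_g(\xi)=-\kappa\log j_g(\xi)$. Finally $\kappa\neq0$, because
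\[
\int q_g\,d\mu=\frac12\iint(R+R^{-1}-2)\,d^{-Q}\,d\mu\,d\mu>0
\]
whenever $j_g$ is not constant. We take $L=L_0/\kappa$.
\end{proof}

\begin{proposition}\label{prop:lipschitz}
The unitaries $U_s(g)=e^{-isL}V_s(g)e^{isL}$ satisfy
\[
\sup_{g\in H}\norm{U_s(g)-U_{s'}(g)}\leq C(1+|s|+|s'|)|s-s'|.
\]
\end{proposition}

\begin{proof}
Fix $g$ and write $V_s=V_s(g)$. This is norm differentiable in $s$, with derivative $i(\log j_g)V_s$. Let $f,f'$ be in the domain of $L$, and put $f_s=e^{isL}f$ and $f'_s=e^{isL}f'$. By Lemma \ref{lem:covariance},
\[
\frac{d}{ds}\langle V_sf_s,f'_s\rangle
=i\bigl\langle\bigl((\log j_g)V_s+V_sL-LV_s\bigr)f_s,f'_s\bigr\rangle
=i\langle B_{g,s}V_sf_s,f'_s\rangle.
\]
We integrate from $s$ to $s'$, and use the density of the domain.
\end{proof}

\subsection{Semisimple groups}
Parabolic induction carries the estimate to any rank.

\begin{theorem}\label{theo:flexible}
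Every non-compact connected semisimple Lie group $G$ with finite centre is flexible.
\end{theorem}

\begin{proof}
Let $K$ be a maximal compact subgroup of $G$ and $P=MAN$ a minimal parabolic subgroup. For $\nu$ in $\mathfrak{a}^*$ let $\pi_\nu=\Ind_P^G(e^{i\nu})$. Fix a simple restricted root $\gamma$, and let $\gamma_0$ be the sum, with multiplicities, of the positive roots proportional to it. The parabolic subgroup $P_\gamma\supseteq P$ belonging to $\gamma$ acts, through its Levi quotient, on a rank one symmetric space with boundary $S=P_\gamma/P$.

Write $\nu=\nu'+s\gamma_0$ with $\nu'$ orthogonal to $\gamma$. Then $e^{i\nu'}$ extends to a unitary character $\chi_{\nu'}$ of $P_\gamma$, and $\Ind_P^{P_\gamma}(e^{i\nu})$ is the representation $p\mapsto\chi_{\nu'}(p)V_s(p^{-1})$. It is equivalent to
\[
\varpi_\nu(p)=\chi_{\nu'}(p)U_s(p^{-1}).
\]
By induction in stages (see \cite[Chap.\ VII]{knapp}), $\pi_\nu\cong\Ind_{P_\gamma}^G\varpi_\nu$. We use one Borel section of $G/P_\gamma$ to realize all of these induced representations on $\fH=\mathrm{L}^2(G/P_\gamma,\mathrm{L}^2(S))$. Then $\pi_\nu(g)$ is a unitary which is independent of $\nu$, followed by multiplication by $\varpi_\nu(p(g,\cdot))$, where $p$ is the $P_\gamma$-valued cocycle of the section. Adding $\eps\gamma_0$ to $\nu$ does not change $\chi_{\nu'}$. So for $\nu$ in a fixed compact set and $0<\eps<1$, Proposition \ref{prop:lipschitz} gives
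\begin{equation}\label{eq:close}
\sup_{g\in G}\norm{\pi_{\nu+\eps\gamma_0}(g)-\pi_\nu(g)}\leq C'\eps.
\end{equation}

The spherical Plancherel theorem (\cite[Chap.\ III, \S 1]{helgason}) states that the restriction of $\rho$ to $\mathrm{L}^2(K\backslash G)$ is the direct integral of the $\pi_\nu$ over an open Weyl chamber, with respect to the Lebesgue measure class. Its commutant is abelian, as $(G,K)$ is a Gelfand pair. Fix a point of the chamber. For small $\eps$, let $\Omega$ be a ball about that point, of radius at most $1$, such that $\Omega$ and $\Omega+\eps\gamma_0$ are disjoint subsets of the chamber. On $\mathrm{L}^2(\Omega,\fH)$ we consider
\[
\sigma=\int_\Omega^\oplus\pi_\nu\,d\nu\quad\text{and}\quad\sigma'=\int_\Omega^\oplus\pi_{\nu+\eps\gamma_0}\,d\nu.
\]
There are isometries $J$ and $J'$ into $\mathrm{L}^2(K\backslash G)$, with orthogonal ranges, which intertwine $\sigma$ and $\sigma'$ with $\rho$. Let $T=J'J^*$. Then
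\[
\rho(g)T-T\rho(g)=J'(\sigma'(g)-\sigma(g))J^*
\]
has norm at most $C'\eps$, by (\ref{eq:close}). If $x\in\fN$, then its compression to $\mathrm{L}^2(K\backslash G)$ commutes with $JJ^*$, so $J'^*xJ=0$. Since $J'^*TJ=1$, we have $\norm{T-x}\geq1$.
\end{proof}

\section{Non-vanishing in high degrees}\label{sec:high}

\subsection{The bar differential}
On $\fN^m$ we let $b_i=(-1)^i\Delta_i$ and $b=b_1+\dots+b_m$. Then $b^2=0$, and
\[
b(p\otimes q)=bp\otimes q+(-1)^kp\otimes bq\text{ for }p\text{ in }\fN^k.
\]
This is the Hochschild differential for the module $\Cee_0$, on which $\fal$ acts by zero. Its preadjoint, and that of $\delta$, are the maps $\fal(G^{m+1})\to\fal(G^m)$ given by
\begin{equation}\label{eq:preadjoint}
\begin{split}
b_*f(s_1,\dots,s_m)&=\sum_{i=1}^m(-1)^if(s_1,\dots,s_i,s_i,\dots,s_m),\\
\delta_*f(s_1,\dots,s_m)&=b_*f(s_1,\dots,s_m)+f(s_m,s_1,\dots,s_m).
\end{split}
\end{equation}

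\begin{proposition}\label{prop:bar}
If $G$ is flexible and $\vn(G)$ is injective, then $b:\fN^2\to\fN^3$ does not have closed range.
\end{proposition}

\begin{remark}
In other words, $\hcb^3(\fal,\Cee_0)$ is non-Hausdorff. Hence Theorem \ref{theo:two} does not extend to degree $3$, even for $\SL(2,\Ree)$.
\end{remark}

\begin{proof}
Let $T$ satisfy (\ref{eq:flexible}). Let $\Sigma$ be the flip on $\mathrm{L}^2(G\times G)$, and $\Gamma'(T)=\Sigma\Gamma(T)\Sigma$, which belongs to $\fB\vt\fN$. We compute that
\[
W^*\Sigma W\xi(r,s)=\xi(r^{-1},sr).
\]
Thus $W^*\Sigma W$ is the unitary inversion in the first variable, followed by the field $r\mapsto\rho(r)$. Hence $W^*\Gamma'(T)W$ is the field $r\mapsto\alpha_rT$, whereas $W^*\Gamma(T)W=1\otimes T$. It follows that $\norm{\Gamma'(T)-\Gamma(T)}\leq\eps$.

Let $x=(E\otimes\id)\Gamma'(T)$, which lies in $\fN^2$. Since $E\otimes\id$ fixes $\Gamma(T)$, we have $\norm{x-\Gamma(T)}\leq\eps$. The map $\id\otimes\Gamma-\Delta_1$ on $\fN\vt\fB$ extends $b$ and kills $\Gamma(T)$, so $\norm{bx}\leq2\eps$. On the other hand, $\ker b=\Gamma(\fN)$ by Corollary \ref{cor:two} (ii), so
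\[
\dist(x,\ker b)\geq\dist(T,\fN)-\eps\geq1-\eps.\qedhere
\]
\end{proof}

To reach odd degrees, we need an approximate cocycle and a test function which are adapted to one and the same scale. The next lemma supplies them. It is a comparison of $K$- and $J$-functionals, of a kind familiar in real interpolation (compare \cite{levy}).

\begin{lemma}\label{lem:scale}
Suppose that $b:\fN^2\to\fN^3$ does not have closed range. Then there are arbitrarily large $t$ for which we can find $x$ in $\fN^2$ and a compactly supported $w$ in $\fal(G^3)$ with
\[
\norm{x},\ t\norm{bx},\ \norm{w},\ t\norm{b_*w}\leq1\quad\text{and}\quad t|\langle bx,w\rangle|\geq\tfrac1{35}.
\]
\end{lemma}

\begin{proof}
Consider the seminorms $K(t,x)=\inf\{\norm{x-x'}+t\norm{bx'}:x'\in\fN^2\}$. Fix $t_0>0$. There is $x_0$ with $\norm{bx_0}=1$ and $K(t_0,x_0)\geq t_0/2$. Indeed, otherwise every $x$ would admit $x'$ with $\norm{x-x'}\leq\frac{t_0}2\norm{bx}$ and $\norm{bx'}\leq\frac12\norm{bx}$, and iteration would give $\dist(x,\ker b)\leq t_0\norm{bx}$.

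The function $K(\cdot,x_0)$ is concave, and $K(t,x_0)\leq\min\{\norm{x_0},t\}$. Hence $t^{-1/2}K(t,x_0)$ attains its maximum at some $t$, and $t\geq t_0/4$. Let $k=K(t,x_0)$. Then $K(64t,x_0)\leq8k$ and $K(t/64,x_0)\leq k/8$, so we may choose $x_1$ and $x_2$ with
\[
\norm{x_0-x_1}+64t\norm{bx_1}\leq16k\quad\text{and}\quad\norm{x_0-x_2}+\tfrac{t}{64}\norm{bx_2}\leq\tfrac k4.
\]
Both $\norm{x_2-x_1}$ and $t\norm{b(x_2-x_1)}$ are at most $17k$, while
\[
K(t,x_2-x_1)\geq k-\norm{x_0-x_2}-t\norm{bx_1}\geq\tfrac k2.
\]
Thus $x=(x_2-x_1)/17k$ has $\norm{x},t\norm{bx}\leq1$ and $K(t,x)\geq1/34$.

Let $\theta$ be the norm of the functional $(tb_*w,w)\mapsto t\langle bx,w\rangle$, defined on a subspace of $\fal(G^2)\oplus^\infty\fal(G^3)$. A Hahn--Banach extension is a pair $(a,y)$ with $\norm{a}+\norm{y}=\theta$ and $y=tb(x-a)$. Hence $\theta\geq K(t,x)>1/35$. So there is $w$ which satisfies the required inequalities strictly, and we may perturb it to have compact support.
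\end{proof}

\subsection{Products of cochains}
We view elements of $\fN^m$ as multilinear forms on $\fal$, and define the signed rotation
\[
\tau c(u_1,\dots,u_m)=(-1)^{m-1}c(u_2,\dots,u_m,u_1).
\]
This is an isometry, and $\delta=b+\tau b_m$ on $\fN^m=\fC^{m-1}(\fN)$. For $p$ in $\fN^k$ and $q$ in $\fN^l$, where $k,l\geq1$, we let
\[
p\,\sharp\,q=\sum_{j=0}^{l-1}\tau^j(p\otimes q).
\]
The identity below belongs to the cochain calculus of cyclic cohomology; compare \cite{quillen}.

\begin{lemma}\label{lem:product}
We have $\delta(p\,\sharp\,q)=(bp)\,\sharp\,q+(-1)^kp\,\sharp\,(bq)$.
\end{lemma}

\begin{proof}
Let $m=k+l$ and $0\leq j<m$. Directly from the definitions we have, on $\fN^m$,
\[
b_i\tau^j=\begin{cases}\tau^jb_{i-j}&\text{if }j<i\leq m\\ \tau^{j+1}b_{m-j+i}&\text{if }1\leq i\leq j.\end{cases}
\]
Therefore
\[
\delta\tau^j=\tau^j\sum_{i=1}^{m-j}b_i+\tau^{j+1}\sum_{i=m-j}^mb_i.
\]
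Summing over $0\leq j\leq l-1$ gives
\[
\delta\sum_{j=0}^{l-1}\tau^j=\sum_{j=0}^{l-1}\tau^j\sum_{i=1}^kb_i+\sum_{j=0}^{l}\tau^j\sum_{i=k+1}^mb_i.
\]
We apply this to $p\otimes q$.
\end{proof}

\begin{theorem}\label{theo:high}
If $G$ is flexible and $\vn(G)$ is injective, then $\hh^n(G)$ is non-Hausdorff for every $n\geq4$.
\end{theorem}

\begin{proof}
Suppose that (\ref{eq:closed}) holds on $\fC^{n-1}(\fN)=\fN^n$. Since the range of $\delta_*$ annihilates $\ker\delta$, we then have
\begin{equation}\label{eq:test}
|\langle\delta c,f\rangle|=|\langle c,\delta_*f\rangle|\leq\kappa\norm{\delta c}\norm{\delta_*f}
\text{ for }c\text{ in }\fN^n\text{ and }f\text{ in }\fal(G^{n+1}).
\end{equation}
Take $t$, $x$ and $w$ from Proposition \ref{prop:bar} and Lemma \ref{lem:scale}, and put $y=t\,bx$ and $z=t\,b_*w$. Then $x,y,w,z$ have norm at most $1$, we have $by=0$ and $b_*z=0$, and
\[
\theta=\langle x,z\rangle=\langle y,w\rangle\quad\text{satisfies}\quad|\theta|\geq\tfrac1{35}.
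\]
Choose a compact $D\subset G$ such that $w$ is supported in $D^3$, and hence $z$ is supported in $D^2$.

For $g$ in $G$, $p$ in $\fN^m$ and $f$ in $\fal(G^m)$, we write
\[
p^g=\lambda(g,\dots,g)p\quad\text{and}\quad f^g(s_1,\dots,s_m)=f(g^{-1}s_1,\dots,g^{-1}s_m).
\]
These translations are isometric and commute with $b$ and $b_*$. Let $k=\lfloor n/2\rfloor$, so $k\geq2$. Let $(q,v)=(x,z)$ if $n$ is even, and $(q,v)=(y,w)$ if $n$ is odd. A flexible group is not compact, so we may let $g_1,\dots,g_k$ vary in such a way that $g_i^{-1}g_j\to\infty$ for all $i\neq j$. In particular we may suppose that the sets $g_iD$ are pairwise disjoint. Define
\begin{align*}
c&=(x^{g_1}\otimes\dots\otimes x^{g_{k-1}})\,\sharp\,q^{g_k}\in\fN^n,\\
f&=w^{g_1}\otimes z^{g_2}\otimes\dots\otimes z^{g_{k-1}}\otimes v^{g_k}\in\fal(G^{n+1}).
\end{align*}
We estimate the three quantities in (\ref{eq:test}).

First, consider (\ref{eq:preadjoint}) for $f$. Each term in which the repeated variable enters two different tensor factors is zero, by disjointness of supports. This includes the last term of $\delta_*f$. What remains is a signed sum of the tensors obtained by applying $b_*$ to one factor. At most two of these are non-zero, so
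\[
\norm{\delta_*f}\leq2/t.
\]

Second, by Lemma \ref{lem:product}, $t\,\delta c$ is a signed sum of at most $3k$ terms. Each term is a rotation of the tensor obtained from $x^{g_1}\otimes\dots\otimes x^{g_{k-1}}\otimes q^{g_k}$ by replacing one factor $x^{g_i}$ with $y^{g_i}$. Thus
\[
\norm{\delta c}\leq3k/t.
\]

Third, for a map $\sigma:\{1,\dots,n+1\}\to\{1,\dots,k\}$ let $g_\sigma=(g_{\sigma(1)},\dots,g_{\sigma(n+1)})$. Each of the terms just described has the form $\lambda(g_\sigma)c'$, where $\sigma$ and $c'$ do not depend on $g_1,\dots,g_k$. Likewise $f=f_0(g_{\sigma_0}^{-1}\,\cdot)$, where $f_0=w\otimes z\otimes\dots\otimes z\otimes v$ and $\sigma_0$ begins with $1,1,1$. We have
\[
\langle\lambda(g_\sigma)c',f\rangle=\langle\lambda(g_{\sigma_0}^{-1}g_\sigma)c',f_0\rangle.
\]
The function $\langle\lambda(\cdot)c',f_0\rangle$ belongs to $\fal(G^{n+1})$, so it vanishes at infinity. Hence the pairing tends to $0$ unless $\sigma=\sigma_0$. A term which is rotated by $\tau^j$ with $j\geq1$ has $\sigma(1)=k\neq1$. An unrotated term has $\sigma(3)=1$ only if the replaced factor is the first. So the only term with $\sigma=\sigma_0$ is $y^{g_1}\otimes x^{g_2}\otimes\dots\otimes x^{g_{k-1}}\otimes q^{g_k}$, and
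\[
\langle\delta c,f\rangle\to\theta^k/t.
\]

Now (\ref{eq:test}) gives $t\leq6k\kappa\,35^k$. This is impossible, as $t$ can be arbitrarily large.
\end{proof}

Combining Theorems \ref{theo:two}, \ref{theo:three}, \ref{theo:flexible} and \ref{theo:high}, we obtain the following.

\begin{corollary}\label{cor:semisimple}
Let $G$ be a non-compact connected semisimple Lie group with finite centre. Then $\hh^n(G)=0$ for $n=1,2,3$, and $\hh^n(G)$ is non-Hausdorff for every $n\geq4$.
\end{corollary}

\section{Semidirect products}\label{sec:semidirect}

We show that Theorem \ref{theo:three} cannot be extended to all groups, and that flexibility cannot be weakened to non-amenability in Theorem \ref{theo:high}.

\subsection{A lattice in $\SO_0(4,1)$}
Let $H=\SO_0(4,1)$ act on $V=\Ree^5$, let $\Lambda$ be a lattice in $H$, and let $G=V\rtimes\Lambda$. The dimension is chosen so that a pair of vectors may have stabilizer $\SO_0(2,1)$, while almost every triple has amenable stabilizer.

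We identify $V$ with its dual group by means of the invariant form, so $\vn(V^m)=\mathrm{L}^\infty(V^m)$. Let
\[
\fL_m=\mathrm{L}^\infty(V^m)\vt\fB(\ell^2(\Lambda)).
\]
Let $\Lambda$ act on $\fL_m$ by $(\beta_\gamma y)(\omega)=\rho_\Lambda(\gamma)y(\gamma^{-1}\omega)\rho_\Lambda(\gamma)^*$. The fixed point algebra $\fM_m$ is the crossed product $\mathrm{L}^\infty(V^m)\rtimes\Lambda=\vn(V^m\rtimes\Lambda)$.

\begin{lemma}\label{lem:lattice}
{\bf (i)} For $z$ in $\fL_3$ we have $\dist(z,\fM_3)\leq\sup_\gamma\norm{\beta_\gamma z-z}$.

{\bf (ii)} For each $\eps>0$ there is $y$ in $\fL_2$ with $\sup_\gamma\norm{\beta_\gamma y-y}\leq\eps$ and $\dist(y,\fM_2)\geq1-\eps$.
\end{lemma}

\begin{proof}
(i) Almost every triple has a non-singular Gram matrix. By Witt's theorem, $V^3$ is therefore, as a measured $H$-space, a finite union of spaces $H/L'\times Y$. Here $Y$ is a set of Gram matrices, with trivial action, and $L'$ is a closed subgroup of $\mathrm{O}(2)$ or $\mathrm{O}(1,1)$, hence is amenable. So $\Lambda$ acts amenably on $V^3$ (\cite[\S 4.3]{zimmer}). This means that there is an equivariant conditional expectation $\Phi:\ell^\infty(\Lambda)\vt\mathrm{L}^\infty(V^3)\to\mathrm{L}^\infty(V^3)$; see \cite[\S 5.3]{monod}. The element $(\beta_\gamma z)_{\gamma\in\Lambda}$ of $\ell^\infty(\Lambda)\vt\fL_3$ is invariant for the diagonal action. Its image under $\Phi\otimes\id$ belongs to $\fM_3$, and lies within the stated distance of $z$.

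(ii) Let $\Omega\subset V^2$ be the open set of pairs with positive definite Gram matrix. The Gram--Schmidt process identifies $\Omega$ equivariantly with $H/L\times Y$, where $L=\SO_0(2,1)$ and $H$ acts trivially on $Y$. The restriction of $\rho_H$ to $L$ is a multiple of $\rho_L$. By amplifying the operator of Theorem \ref{theo:flexible}, we obtain $T$ in $\fB(\mathrm{L}^2(H))$ with
\[
\dist(T,\rho_H(L)')\geq1\quad\text{and}\quad\sup_{l\in L}\norm{\Ad\rho_H(l)T-T}\leq\eps.
\]
(Slicing with a normal state shows that amplification does not decrease the distance.)

Let $H$ act on $\fL=\mathrm{L}^\infty(V^2)\vt\fB(\mathrm{L}^2(H))$ by the formula used for $\beta$, with $\rho_H$ in place of $\rho_\Lambda$. Choose a Borel section $\sigma:H/L\to H$. Let $y_0$ in $\fL$ be zero off $\Omega$, and be given on $\Omega$ by $hL\mapsto\Ad\rho_H(\sigma(hL))T$. Then $\norm{\beta_hy_0-y_0}\leq\eps$ for all $h$ in $H$.

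Suppose that $y_1$ in $\fL$ is $\Lambda$-invariant, and let $r=\norm{y_1-y_0}$. The average of $\beta_hy_1$ over $H/\Lambda$ is $H$-invariant and within $r+\eps$ of $y_0$. We restrict it to $\Omega$ and average over $Y$ with a normal state. This gives an $H$-invariant field $y_2$ on $H/L$, still within $r+\eps$ of $y_0$. The field $h\mapsto\Ad\rho_H(h^{-1})y_2(hL)$ on $H$ is left invariant, so it is almost everywhere a constant $T'$. Right translation by $L$ shows that $T'\in\rho_H(L)'$. As $h^{-1}\sigma(hL)\in L$, we get $\norm{T-T'}\leq r+\eps$. Hence $r\geq1-\eps$.

It remains to return from $\fL$ to $\fL_2$. Since $\rho_H|_\Lambda$ is a countably infinite multiple of $\rho_\Lambda$, we have $\fL\cong\fL_2\vt\fB(\ell^2)$, with $\Lambda$ acting on the first factor. The algebra $\fM_2$ has no normal tracial state. Indeed, such a state would give an absolutely continuous $\Lambda$-invariant probability measure on $V^2$, and averaging over $H/\Lambda$ would give an $H$-invariant one. No such measure exists, since some element of $H$ multiplies a non-zero linear form on $V^2$ by $2$. Thus $\fM_2$ is properly infinite, and contains isometries $v_1,v_2,\dots$ with $\sum_iv_iv_i^*=1$. The map $[y_{ij}]\mapsto\sum_{i,j}v_iy_{ij}v_j^*$ is a $\Lambda$-equivariant $*$-isomorphism of $\fL_2\vt\fB(\ell^2)$ onto $\fL_2$. We let $y$ be the image of $y_0$.
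\end{proof}

\begin{theorem}\label{theo:lattice}
For $G=\Ree^5\rtimes\Lambda$, the space $\hh^3(G)$ is non-Hausdorff.
\end{theorem}

\begin{proof}
The group $V^m\rtimes\Lambda$ is the open subgroup of $G^m$ consisting of those tuples whose entries lie in a single coset of $V$. Hence $\fM_m\subset\fN^m$, and multiplication by the indicator function of this subgroup is a normal conditional expectation $E_m:\fN^m\to\fM_m$. We see from (\ref{eq:delta}) that $\delta E_m=E_{m+1}\delta$. We also see that $\delta|_{\fM_m}$ is the restriction of the equivariant map $\delta_V\otimes\id:\fL_m\to\fL_{m+1}$, where $\delta_V$ is the differential (\ref{eq:delta}) for the group $V$. We denote this map by $\delta$ as well. By Proposition \ref{prop:homotopy}, applied to $V$, it does not decrease norms on $\fL_2$.

Take $y$ from Lemma \ref{lem:lattice} (ii). Then $\norm{\beta_\gamma\delta y-\delta y}\leq3\eps$ for all $\gamma$. By part (i) there is $z$ in $\fM_3\subset\fC^2(\fN)$ with $\norm{z-\delta y}\leq4\eps$, whence $\norm{\delta z}\leq16\eps$. By Corollary \ref{cor:two} (i), any cocycle in $\fC^2(\fN)$ has the form $\delta y'$ with $y'$ in $\fN^2$, and
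\[
\norm{z-\delta y'}\geq\norm{z-\delta E_2y'}\geq\norm{\delta(y-E_2y')}-4\eps\geq\dist(y,\fM_2)-4\eps\geq1-5\eps.
\]
Hence (\ref{eq:closed}) fails on $\fC^2(\fN)$.
\end{proof}

\subsection{The group $\Ree^2\rtimes\SL(2,\Ree)$}
This group is connected and non-amenable, so its Fourier algebra is not operator biflat (\cite[\S 3]{crannt}).

We use the continuous bounded cohomology $\mathrm{H}^k_b(G,\fX)$ of a second countable group $G$, for which $\mathrm{H}^0_b(G,\fX)$ is the space of fixed points. Here $\fX$ is a coefficient module, that is, the dual of a separable Banach space with a continuous isometric action. We need the following facts from \cite[\S\S 7.5, 8.2, 10.1]{monod}.

{\bf (a)} If $V$ is an amenable closed normal subgroup, then $\mathrm{H}^k_b(G,\fX)\cong\mathrm{H}^k_b(G,\fX^V)$.

{\bf (b)} If $\fX$ is $\mathrm{L}^\infty$-induced from a coefficient module of an amenable closed subgroup, then $\mathrm{H}^k_b(G,\fX)=0$ for $k\geq1$.

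{\bf (c)} A short exact sequence of coefficient modules, with weak* continuous maps, gives a long exact sequence in $\mathrm{H}_b$.

\begin{theorem}\label{theo:affine}
For $G=\Ree^2\rtimes\SL(2,\Ree)$ we have $\hh^n(G)=0$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Let $V=\Ree^2$. The spectral measure of $\rho|_V$ is carried by $\widehat V\setminus\{0\}$. This is a single orbit $G/P$, where $P$ is the semidirect product of $V$ with a unipotent group, and so is amenable. By Mackey's imprimitivity theorem, $\rho\cong\Ind_P^G\sigma$ for some representation $\sigma$ on a space $\fH_\sigma$, in such a way that $\rho(V)''=\mathrm{L}^\infty(G/P)$. Thus $\rho(V)'$ is the algebra of decomposable operators, and
\[
\fC^n(\fB)^V=\fN^n\vt\rho(V)'
\]
is $\mathrm{L}^\infty$-induced from the $P$-module $\fN^n\vt\fB(\fH_\sigma)$. By (a) and (b), $\mathrm{H}^k_b(G,\fC^n(\fB))=0$ for $k\geq1$.

Let $Z^n$ be the space of cocycles in $\fC^n(\fB)$. It is weak* closed, hence is a coefficient module. By Proposition \ref{prop:homotopy} we have $Z^1=0$, and exact sequences
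\[
0\longrightarrow Z^n\longrightarrow\fC^n(\fB)\overset{\delta}{\longrightarrow}Z^{n+1}\longrightarrow0\quad(n\geq1).
\]
By (c) and induction on $n$, $\mathrm{H}^k_b(G,Z^n)=0$ for all $k,n\geq1$. Taking $k=1$ and using (c) again, we see that $\delta$ maps the fixed points of $\fC^n(\fB)$ onto those of $Z^{n+1}$. This says that $\hh^{n+1}(G)=0$. Degree $1$ is covered by Theorem \ref{theo:two}.
\end{proof}

\section{Summary of results}

\subsection{The table}
The entries describe $\hh^n(G)$. The first column is due to \cite{spronk,samei}, and the second row to \cite{ruanx,aristovrs}. Each entry marked $\neq0$ is non-Hausdorff, and a question mark indicates a case which we have not decided.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $n=1$ & $n=2$ & $n=3$ & each $n\geq4$\\ \hline
arbitrary $G$ & $0$ & $0$ & can be $\neq0$ & can be $\neq0$\\ \hline
$G$ embeds in a QSIN group & $0$ & $0$ & $0$ & $0$\\ \hline
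$\vn(G)$ injective & $0$ & $0$ & $0$ & can be $\neq0$\\ \hline
connected semisimple, & $0$ & $0$ & $0$ & $\neq0$\\
non-compact, finite centre & & & & \\ \hline
$\Ree^5\rtimes\Lambda$ & $0$ & $0$ & $\neq0$ & ?\\ \hline
$\Ree^2\rtimes\SL(2,\Ree)$ & $0$ & $0$ & $0$ & $0$\\ \hline
\end{tabular}
\end{center}

\subsection{Questions}
We leave the following open.

{\bf (a)} Which connected Lie groups are flexible? If a connected Lie group is not flexible, must $\hh^n(G)=0$ for all $n\geq1$?

{\bf (b)} Does inner amenability of $G$ imply that $\hh^n(G)=0$ for all $n\geq1$?

{\bf (c)} Are the coboundaries always norm dense in the cocycles of $\fC^n(\vn(G))$, for $n\geq 3$?

{\bf (d)} Can $\hcb^n(\fal(G),\fal(G))$ be non-zero for some $n\geq3$?

\begin{thebibliography}{99}

\bibitem{aristovrs} O.~Yu. Aristov, V.~Runde and N.~Spronk, Operator biflatness of the Fourier algebra and approximate indicators for subgroups, {\it J. Funct. Anal.} 209 (2004), 367--387.

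\bibitem{beckner} W.~Beckner, Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$, {\it Proc. Nat. Acad. Sci. U.S.A.} 89 (1992), 4816--4819.

\bibitem{bouchers} K.~Boucher and J.~\v{S}pakula, Boundary representations of hyperbolic groups: the log-Sobolev case, arXiv:2408.06446.

\bibitem{bourdon} M.~Bourdon, Structure conforme au bord et flot g\'eod\'esique d'un CAT$(-1)$-espace, {\it Enseign. Math.} 41 (1995), 63--102.

\bibitem{burgerot} M.~Burger, N.~Ozawa and A.~Thom, On Ulam stability, {\it Israel J. Math.} 193 (2013), 109--129.

\bibitem{choi} Y.~Choi, Constructing alternating $2$-cocycles on Fourier algebras, arXiv:2008.02226.

\bibitem{connes} A.~Connes, Classification of injective factors, {\it Ann. of Math.} 104 (1976), 73--115.

\bibitem{cowling} M.~Cowling, Harmonic analysis on some nilpotent Lie groups (with application to the representation theory of some semisimple Lie groups), in {\it Topics in modern harmonic analysis}, Ist. Naz. Alta Mat., Rome, 1983, 81--123.

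\bibitem{crannn} J.~Crann and M.~Neufang, Amenability and covariant injectivity of locally compact quantum groups, {\it Trans. Amer. Math. Soc.} 368 (2016), 495--513.

\bibitem{crannt} J.~Crann and Z.~Tanko, On the operator homology of the Fourier algebra and its $cb$-multiplier completion, {\it J. Funct. Anal.} 273 (2017), 2521--2545.

\bibitem{daws} M.~Daws, Multipliers, self-induced and dual Banach algebras, {\it Dissertationes Math.} 470 (2010).

\bibitem{effrosr} E.~G. Effros and Z.-J. Ruan, {\it Operator spaces}, Clarendon Press, Oxford, 2000.

\bibitem{eymard} P.~Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, {\it Bull. Soc. Math. France} 92 (1964), 181--236.

\bibitem{forrestss} B.~E. Forrest, E.~Samei and N.~Spronk, Convolutions on compact groups and Fourier algebras of coset spaces, {\it Studia Math.} 196 (2010), 223--249.

\bibitem{forrestw} B.~E. Forrest and P.~J. Wood, Cohomology and the operator space structure of the Fourier algebra and its second dual, {\it Indiana Univ. Math. J.} 50 (2001), 1217--1240.

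\bibitem{gerontogiannism} D.~M. Gerontogiannis and B.~Mesland, The logarithmic Dirichlet Laplacian on Ahlfors regular spaces, arXiv:2309.16636.

\bibitem{helgason} S.~Helgason, {\it Geometric analysis on symmetric spaces}, 2nd ed., Amer. Math. Soc., Providence, 2008.

\bibitem{johnson} B.~E. Johnson, Non-amenability of the Fourier algebra of a compact group, {\it J. London Math. Soc.} 50 (1994), 361--374.

\bibitem{knapp} A.~W. Knapp, {\it Representation theory of semisimple groups}, Princeton Univ. Press, Princeton, 1986.

\bibitem{kunzes} R.~A. Kunze and E.~M. Stein, Uniformly bounded representations and harmonic analysis of the $2\times2$ real unimodular group, {\it Amer. J. Math.} 82 (1960), 1--62.

\bibitem{leess} H.~H. Lee, E.~Samei and N.~Spronk, $p$-Fourier algebras on compact groups, {\it Rev. Mat. Iberoam.} 34 (2018), 1469--1514.

\bibitem{levy} M.~Levy, L'espace d'interpolation r\'eel $(A_0,A_1)_{\theta,p}$ contient $\ell^p$, {\it C. R. Acad. Sci. Paris S\'er. A} 289 (1979), 675--677.

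\bibitem{monod} N.~Monod, {\it Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, Berlin, 2001.

\bibitem{quillen} D.~Quillen, Algebra cochains and cyclic cohomology, {\it Publ. Math. IH\'ES} 68 (1988), 139--174.

\bibitem{renaud} P.~F. Renaud, Invariant means on a class of von Neumann algebras, {\it Trans. Amer. Math. Soc.} 170 (1972), 285--291.

\bibitem{ruan} Z.-J. Ruan, The operator amenability of $A(G)$, {\it Amer. J. Math.} 117 (1995), 1449--1474.

\bibitem{ruanx} Z.-J. Ruan and G.~Xu, Splitting properties of operator bimodules and operator amenability of Kac algebras, in {\it Operator theory, operator algebras and related topics}, Theta Foundation, Bucharest, 1997, 193--216.

\bibitem{samei} E.~Samei, Bounded and completely bounded local derivations from certain commutative semisimple Banach algebras, {\it Proc. Amer. Math. Soc.} 133 (2005), 229--238.

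\bibitem{spronk} N.~Spronk, Operator weak amenability of the Fourier algebra, {\it Proc. Amer. Math. Soc.} 130 (2002), 3609--3617.

\bibitem{spronkS} N.~Spronk, Amenability properties of Fourier algebras and Fourier--Stieltjes algebras: a survey, arXiv:1007.4804.

\bibitem{zimmer} R.~J. Zimmer, {\it Ergodic theory and semisimple groups}, Birkh\"auser, Basel, 1984.

\end{thebibliography}

\end{document}
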